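\documentclass{article}
\usepackage{geometry,amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\vep{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\title{Optimal H\"older, Lipschitz and $C^{1,\beta}$ regularity of Root's barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the interior regularity of the barrier function $r$ in Root's solution of the Skorokhod embedding problem for Brownian motion, with an arbitrary initial law. For general targets, only sufficient conditions for continuity were known. Let $Q$ be the quantile function of an atomless target. For $0<\alpha\leq 1/2$, we prove that $r\circ Q$ is locally $C^{0,2\alpha}$ if and only if $Q$ is locally $C^{0,\alpha}$. For $1/2<\alpha\leq1$, the same condition on $Q$ makes $r\circ Q$ locally $C^{1,\alpha-1/2}$, and this exponent is optimal. In particular, the barrier is locally Lipschitz when the target has a measurable density bounded above and below, and it is $C^1$ when the density is continuous and positive. We also give a necessary and sufficient condition for continuity. The proofs adapt Munoz's analysis of the weighted obstacle problem for the supercooled Stefan problem to a weight that is only a measure, by means of a multiplicative form of his one-sided second-order estimates.
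\end{abstract}

\tableofcontents

\section{Introduction}
We are concerned with Root's solution of the Skorokhod embedding problem,
\begin{equation}\label{root}
\begin{cases}
\tau=\inf\{t\geq0: t\geq r(B_t)\},\\
B_0\sim\mu,\quad B_\tau\sim\nu,
\end{cases}
\end{equation}
in which $B$ is a standard Brownian motion on $\R$, the probability measures $\mu$ and $\nu$ are given and have finite first moments, and the unknown is the function $r$.

Among all embeddings of $\nu$, Root's minimizes the expectation of every increasing convex function of $\tau$ \cite{Rost}. For this reason it gives the model-free lower bounds for variance options \cite{CW}, and it is a basic example in the transport approach to Skorokhod embedding \cite{BCH}. The notion of solution is the following.

\begin{defn}
A lower semicontinuous function $r:\R\to[0,\infty]$ is a Root barrier for $(\mu,\nu)$ if the time $\tau$ in \eqref{root} is almost surely finite, $B_\tau\sim\nu$, and $(B_{t\wedge\tau})_{t\geq0}$ is uniformly integrable.
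\end{defn}

A Root barrier exists whenever $\mu$ precedes $\nu$ in the convex order, and it is uniquely determined on the open set
\[
\mathcal I=\Big\{x\in\R:\int|x-y|\,d\nu(y)>\int|x-y|\,d\mu(y)\Big\},
\]
outside of which one may take $r=0$ (see \cite{Root,Loynes,Rost,GOR}). When $\mu$ is a point mass, $\mathcal I$ is the interior of the convex hull of the support of $\nu$.

The existence proofs give nothing beyond lower semicontinuity. The study of how $r$ reflects the properties of $\nu$ began with R. M. Loynes \cite{Loynes}, and the question of its regularity was raised in the conclusion of \cite{CW}. Continuity was proved in \cite{GMO} for symmetric, compactly supported densities that increase away from the origin. V. Kleptsyn and A. Kurtzmann \cite{KlKu} obtained it for locally bounded densities such that $\nu(J)\geq e^{-C/|J|}$ for intervals $J$, under further assumptions on $\mu$. E. Bayraktar and T. Bernhardt \cite{BB} showed, also for a class of diffusions, that $r$ is finite and continuous if $\nu$ is atomless and its absolutely continuous part is locally bounded away from zero.

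Higher regularity is known in special situations. When $\nu$ has a smooth positive density, the theory of the parabolic obstacle problem applies near regular free boundary points (see \cite{CPS,BDM}). More recently, S. Munoz \cite{Munoz} proved that the freezing time of a physical solution to the supercooled Stefan problem is $C^1$, singular points included. That function is a monotone barrier whose target has constant density away from the jumps of the front. A higher-dimensional theory for the Stefan problem followed in \cite{EKM}. For general targets we know of no modulus of continuity, no differentiability theorem, and no characterization of continuity.

In this paper we obtain all three, in sharp form. Throughout, $r$ is a Root barrier for $(\mu,\nu)$, $I\subset\mathcal I$ is an open interval, and $F$ is the distribution function of $\nu$. No further assumption is made on $\mu$, or on $\nu$ outside of $I$. Since an atom of $\nu$ in $I$ rules out a finite continuous barrier (see Theorem \ref{thm: cont}), we mostly consider atomless targets. For $0<\alpha\leq1$, we introduce the condition
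\begin{equation}\label{H}\tag{H$_\alpha$}
|x-y|\leq C_K|F(x)-F(y)|^\alpha,\qquad x,y\in K,\quad\text{for every compact }K\subset I.
\end{equation}
It says that $\nu(J)\geq c|J|^{1/\alpha}$ locally or, equivalently, that the quantile function $Q=F^{-1}$ is locally $\alpha$-H\"older on $F(I)$. It allows $\nu$ to be singular. Our first result shows that, up to the Lipschitz scale, the barrier is exactly twice as regular as $Q$ when both are viewed as functions of the quantile.

\begin{thm}\label{thm: holder}
Assume that $\nu$ has no atoms in $I$, and let $0<\alpha\leq1/2$. Then \eqref{H} holds if and only if $r$ is finite on $I$ and
\begin{equation}\label{r holder}
|r(x)-r(y)|\leq C_K|F(x)-F(y)|^{2\alpha},\qquad x,y\in K,\quad\text{for every compact }K\subset I.
\end{equation}
\end{thm}

Above the exponent $1/2$, the barrier is differentiable with respect to $\nu$, and the gain becomes one half of a derivative. In the next statement, $u(\cdot,t)$ denotes the density of $B_t$ on the event $\{\tau>t\}$.

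\begin{thm}\label{thm: C1}
Assume that $\nu$ has no atoms in $I$, and that \eqref{H} holds with $1/2<\alpha\leq1$. Then
\[
r=T\circ F\quad\text{on }I,\qquad\text{where}\quad T=r\circ Q\in C^{1,\alpha-1/2}_{\rm loc}(F(I)).
\]
Wherever $T'(F(x))\neq0$, the function $u_x$ extends continuously up to the graph of $r$ from below, and
\begin{equation}\label{speed}
T'(F(x))=\frac{2}{u_x(x,r(x))}.
\end{equation}
For every $\alpha\in(1/2,1]$, the exponent $\alpha-1/2$ is optimal.
\end{thm}

There is no exceptional set in this result. It holds across local maxima, local minima and flat pieces of $r$, and at their accumulation points. To compare it with \cite{BB}, note that the hypothesis made there implies \eqref{H} with $\alpha=1$. For Brownian motion, the same hypothesis therefore yields $T\in C^{1,1/2}_{\rm loc}$. In terms of densities, we obtain the following.

\begin{cor}\label{cor: density}
Assume that $\nu$ has a density $f$ on $I$ which is locally bounded away from zero. Then $r$ is locally absolutely continuous on $I$, with $r'=(T'\circ F)f$. It is locally Lipschitz if $f$ is locally bounded, it is $C^1$ if $f$ is continuous, and it is $C^{1,\beta}_{\rm loc}$ if $f\in C^{0,\beta}_{\rm loc}$ with $0<\beta\leq1/2$. If $f$ is smooth, then $r$ is smooth on $\{r'\neq0\}$.
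\end{cor}

Our last result closes the continuity problem studied in \cite{GMO,KlKu,BB}. We set
\[
\mathcal E(x,\rho)=\int_{-\rho}^{\rho}|h|\log\frac1{|F(x+h)-F(x)|}\,dh\in[0,\infty].
\]

\begin{thm}\label{thm: cont}
The barrier $r$ is finite and continuous on $I$ if and only if $\nu$ has no atoms in $I$ and
\begin{equation}\label{D}
\lim_{\rho\downarrow0}\ \sup_{x\in K}\mathcal E(x,\rho)=0\qquad\text{for every compact }K\subset I.
\end{equation}
\end{thm}

For instance, the lower bound $e^{-C/|J|}$ of \cite{KlKu} can be relaxed to $\exp(-|J|^{-q})$ for any $q<2$. It was observed in \cite{AS,AHS} that very weakly charged intervals obstruct bounded embeddings. All of our results are interior ones, and we do not treat the endpoints of $\mathcal I$ or diffusions other than Brownian motion.

We turn to the method. For atomless targets, $u$ and its potential $w(x,t)=\int_t^\infty u(x,s)ds$ satisfy
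\begin{equation}\label{obstacle intro}
u_t-\tfrac12u_{xx}=(\nu\chi_{u>0})_t,\qquad w_t-\tfrac12w_{xx}=-\nu\chi_{w>0}.
\end{equation}
This link between Root's barrier and an obstacle problem is well known (see \cite{CW,GOR,KlKu,KimKim}). The idea that we take from \cite{Munoz} is to combine \eqref{obstacle intro} with two estimates. The first is the pair of one-sided bounds $u_t\leq C$, $u_{xx}\leq C$ in $\{u>0\}$, which reflect the shrinking of this set and have their origin in \cite{FRS}. The second is a linear lower bound for $u$ at the free boundary, which keeps the front from moving slowly.

These estimates cannot be used here as they stand. The function $w_{xx}$ is only a measure, so the classical blow-up analysis is unavailable. The barrier is not monotone. Finally, where $\nu$ is degenerate, $u$ may be far smaller than any additive error. Our substitute, proved in Section \ref{sec: u}, is the multiplicative estimate
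\begin{equation}\label{mult intro}
c\,v\leq u\leq C\,v,\qquad v_t=\tfrac12v_{xx}\leq0\quad\text{in }\{u>0\},
\end{equation}
for a suitable auxiliary solution $v$. This is a boundary Harnack inequality that requires no regularity of the boundary.

In Section \ref{sec: nondeg}, we deduce from \eqref{mult intro} that a short component $J$ of $\{r>t\}$ loses mass through each endpoint at a rate of at least $c\,\nu(J)/|J|^2$. This bounds the oscillation of $r$. In Section \ref{sec: converse}, we estimate $\nu$ from both sides in terms of $v$, which gives the converse implications. In Section \ref{sec: C1}, we show that a nonzero derivative of $T$ at a single point forces regularity on an interval whose length is an explicit power of that derivative. This replaces the classification of singular points and proves Theorem \ref{thm: C1}.

\section{The surviving density and its weighted obstacle problem}\label{sec: u}
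We write $\Omega=\{(x,t):0<t<r(x)\}$, and call a function caloric if it solves $z_t=\frac12z_{xx}$. The sets $\Omega$ and $\{r>t\}$ are open. Since $\{(x,t):t\geq r(x)\}$ is closed, we have $\tau\geq r(B_\tau)$.

\subsection{Representation by backward paths}
Let $p_t$ be the density of $\mathcal N(0,t)$, and let $\P^t_{y,x}$ be the law of the Brownian bridge $\omega$ from $y$ to $x$ in time $t$. We work with the following version of the density of $B_t$ on $\{\tau>t\}$:
\begin{equation}\label{u defi}
u(x,t)=\int p_t(x-y)\,\P^t_{y,x}\big(r(\omega_s)>s\text{ for all }s\in[0,t]\big)\,d\mu(y).
\end{equation}
It vanishes outside of $\Omega$, and $u\leq(2\pi t)^{-1/2}$. Let $W$ be a Brownian motion started at $0$. The backward path from $(x,t)$ is $s\mapsto(x+W_s,t-s)$, and it is killed at the time
\[
\zeta=\zeta(x,t)=\inf\{s\geq0:t-s\geq r(x+W_s)\}.
\]
We first express $u$ through these paths. Time reversal is a standard tool for Root's embedding (see \cite{COT}).

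\begin{lem}\label{lem: u}
If $\sigma$ is a stopping time of $W$ bounded by a constant smaller than $t$, then
\begin{equation}\label{backward}
u(x,t)=\E\big[u(x+W_\sigma,t-\sigma);\ \zeta>\sigma\big].
\end{equation}
The function $u$ is smooth and caloric in $\Omega$. Moreover, for $x\in I$ we have $r(x)>0$, and $u(x,t)>0$ for $0<t<r(x)$.
\end{lem}
\begin{proof}
For constant $\sigma$, condition the bridge in \eqref{u defi} on its position at time $t-\sigma$ and reverse its last part. The general case follows from the strong Markov property. Taking exit times from rectangles in $\Omega$, we see that $u$ is locally the caloric extension of bounded boundary data, so it is smooth and caloric.

Let $x\in I$. Suppose that $r(x)=0$, or that the component $D$ of $\{r>0\}$ containing $x$ has $\mu(D)=0$. Then $B_{t\wedge\tau}-x$ never changes sign, so $|B_{t\wedge\tau}-x|$ is a uniformly integrable martingale, contrary to $x\in\mathcal I$. Thus $r(x)>0$ and $\mu(D)>0$. For $y\in D$ and $t<r(x)$, the set of paths in \eqref{u defi} is open. It contains any path that goes monotonically from $y$ to $x$ in a short enough time and then stays at $x$. It therefore has positive probability.
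\end{proof}

\subsection{The obstacle problem on a single component}
We will need \eqref{obstacle intro} separately on each component of $\{r>t\}$. Identity \eqref{obstacle} below is the difference of the obstacle problem at two times, tested on one component.

\begin{lem}\label{lem: obstacle}
Let $t>0$, and let $D$ be a component of $\{r>t\}$. Then
\begin{equation}\label{trap}
\{B_\tau\in D\}\subset\{\tau>t,\ B_t\in D\}\subset\{B_s\in D\text{ for }t\leq s<\tau\}.
\end{equation}
Assume also that $\nu$ has no atoms in $I$. Then
\begin{equation}\label{balance}
\nu(D)=\int_Du(x,t)dx\qquad\text{if $D$ is bounded and }\overline D\subset I,
\end{equation}
and, for every $t'>t$ and $\phi\in C^2_c(I)$,
\begin{equation}\label{obstacle}
\int_{D\cap\{r\leq t'\}}\phi\,d\nu+\int_D\phi\,u(\cdot,t')\,dx=\int_D\phi\,u(\cdot,t)\,dx+\frac12\int_t^{t'}\!\!\int_D\phi''u\,dxds.
\end{equation}
\end{lem}
\begin{proof}
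For $t\leq s<\tau$ we have $r(B_s)>t$, so the path stays in one component of $\{r>t\}$ during this time. Together with $\tau\geq r(B_\tau)$, this gives \eqref{trap}. The first two events in \eqref{trap} differ only within $\{B_\tau\in\partial D\}$, which gives \eqref{balance}.

If $r(B_\tau)<q<\tau$ for a rational $q$, then $B_\tau$ is an endpoint of a component of $\{r>q\}$. There are countably many such points, so $\tau=r(B_\tau)$ almost surely on $\{B_\tau\in I\}$. The left side of \eqref{obstacle} therefore equals $\E[\phi(B_{\tau\wedge t'});\tau>t,B_t\in D]$. It\^o's formula on $[t,\tau\wedge t']$ gives the right side.
\end{proof}

The trapping property \eqref{trap} already shows that small components disappear quickly. Arguments of this kind appear in \cite{KlKu,BB}.

\begin{lem}\label{lem: extinction}
Let $x\in I$ and $0<t<r(x)$, and assume that the component of $\{r>t\}$ containing $x$ lies in $[x-\rho,x+\rho]$. Then, with a universal constant $C$,
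\[
r(x)-t\leq C\big(\rho^2+\mathcal E(x,\rho)\big).
\]
If \eqref{D} holds, then $\nu$ charges every open subinterval of $I$, and $r$ is locally bounded in $I$.
\end{lem}
\begin{proof}
We may assume that $\mathcal E(x,\rho)<\infty$. Let $m(h)=\min_\pm|F(x\pm h)-F(x)|$, and let $D_s$ be the component of $\{r>s\}$ containing $x$, with $D_s=\emptyset$ for $s\geq r(x)$. The exit time of an interval of length $2\rho$ has mean at most $\rho^2$. By \eqref{trap}, Markov's inequality and the Markov property,
\[
\nu(D_{t+2n\rho^2})\leq2^{-n},\qquad n\in\mathbb N.
\]
As soon as $2^{-n}<m(\rho/2)$, this forces $D_{t+2n\rho^2}\subset[x-\rho/2,x+\rho/2]$. We iterate with $\rho_k=2^{-k}\rho$. Since $D_s$ is a nonempty open set for $s<r(x)$, we obtain
\[
r(x)-t\leq\sum_{k\geq0}2\rho_k^2\Big(1+\log_2\frac1{m(\rho_k/2)}\Big)\leq C\big(\rho^2+\mathcal E(x,\rho)\big).
\]

Under \eqref{D}, no open subinterval of $I$ is $\nu$-null. As $r(B_\tau)<\infty$, the set $\{r<\infty\}$ is then dense in $I$. Given a compact interval $K\subset I$, choose $a,b\in I$ on either side of $K$ at which $r$ is finite, and apply the estimate with $t=\max(r(a),r(b))$ and $\rho=b-a$. The resulting bound is uniform on $K$, because the monotonicity of $F$ gives $\mathcal E(x,\rho)\leq(\rho/\delta)^2\mathcal E(x,\delta)$ for $\delta<\rho$.
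\end{proof}

\subsection{One-sided second-order estimates in multiplicative form}
Note that \eqref{H} implies \eqref{D}. By Lemma \ref{lem: extinction}, the hypothesis of each implication in our theorems makes $r$ locally bounded in $I$, and \emph{we assume this from now on}.

We fix a compact interval $K\subset I$ and write $K_j=K+[-j\eta,j\eta]$. Here $\eta\in(0,1)$ is chosen so small that $K_4\subset I$ and $r>2\eta^2$ on $K_4$. We set $t_*=\eta^2$. Positive constants $c,C$ may depend on $\mu,\nu,r,K,\eta$ and $\alpha$, but not on the points, times or scales under consideration. The auxiliary solution is the survival probability of the backward path,
\[
v(x,t)=\P\big(\zeta(x,t)>t-t_*\big),\qquad t\geq t_*.
\]
By the strong Markov property, $v$ satisfies \eqref{backward} for $\sigma\leq t-t_*$, and is thus caloric in $\Omega\cap\{t>t_*\}$.

\begin{prop}\label{prop: v}
The function $v$ is nonincreasing in $t$, and for $t>t_*$ it is concave on each component of $\{r>t\}$. Moreover,
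\begin{equation}\label{compare}
u\leq Cv\quad\text{in }\R\times[t_*,\infty),\qquad u\geq cv\quad\text{in }K_2\times[t_*,\infty),
\end{equation}
and $v\geq c$ on the set
\[
G=\{(y,s)\in K_3\times[t_*,\infty): r>s\text{ on }[y-\eta/4,y+\eta/4]\}.
\]
\end{prop}
\begin{proof}
The event $\{r(x+W_s)>t-s\text{ for all }s\leq t-t_*\}$ shrinks as $t$ increases. Hence $v$ is nonincreasing in $t$, and $v_{xx}=2v_t\leq0$ in $\Omega\cap\{t>t_*\}$. Taking $\sigma=t-t_*$ in \eqref{backward} gives $u\leq(2\pi t_*)^{-1/2}v$. With $\bar t=\sup_{K_4}r$, the same formula shows that
\[
u\geq c_0:=\Big(\min_{K_4}u(\cdot,t_*)\Big)\,\P\Big(\sup_{[0,\bar t]}|W|<\eta/4\Big)>0\quad\text{on }G.
\]
In particular, $v\geq c$ on $G$. We note that $K_3\times\{t_*\}\subset G$.

Now let $(x,t)\in K_2\times[t_*,\infty)$. Stop the backward path from $(x,t)$ when $|W|=\eta/2$ or when it reaches the level $t_*$. By \eqref{backward} for $u$ and $v$, it suffices to prove $u\geq c_0v/2$ at any point $(y,s)$ where the path can be stopped alive. This is clear if $s=t_*$. Otherwise we may assume, by symmetry, that $y=x+\eta/2$. The path has then visited every point of $[x,y]$ alive, so
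\begin{equation}\label{free left}
r>s\quad\text{on }[x,y].
\end{equation}

Start a new backward path from $(y,s)$, and let $\sigma$ be the first time at which $|W|=\eta/4$ or the level $t_*$ is reached. Consider the events
\[
E_+=\{\zeta>\sigma,\ W_\sigma=\eta/4\},\qquad E_0=\{\zeta>\sigma\}\setminus E_+.
\]
On $E_0$ the path ends at the level $t_*$ or at the position $x+\eta/4$, so by \eqref{free left} it ends in $G$. Also by \eqref{free left}, $W_\zeta>0$ on $\{\zeta\leq\sigma\}$. Optional stopping therefore gives
\[
0=\E[W_{\sigma\wedge\zeta}]\geq\frac\eta4\big(\P(E_+)-\P(E_0)\big).
\]
We conclude that $v(y,s)\leq\P(E_+)+\P(E_0)\leq2\P(E_0)\leq2u(y,s)/c_0$.
\end{proof}

We record the consequences of concavity that will be used at small scales.

\begin{lem}\label{lem: harnack}
Let $t>t_*$, and let $D$ be a component of $\{r>t\}$ containing $(y-d,y+d)$. Then
\begin{align}
v(z,s)&\leq(1+|z-y|/d)\,v(y,t),&&z\in D,\ s\geq t,\label{upper}\\
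v(z,t)&\geq(1-|z-y|/d)\,v(y,t),&&|z-y|<d.\label{lower}
\end{align}
If, in addition, $t'>t$ and $r>t'$ on $(y-d,y+d)$, then
\begin{equation}\label{decay}
v(y,t')\geq\tfrac12e^{-5(t'-t)/d^2}v(y,t).
\end{equation}
\end{lem}
\begin{proof}
The first two bounds hold because $v(\cdot,t)$ is nonnegative and concave on $D$, and $v$ is nonincreasing in time. For the third, apply \eqref{backward} to $v$ with $\sigma=t'-t$, keep only the paths with $\sup|W|<d/2$, and use \eqref{lower}. These paths have probability at least $e^{-\pi^2\sigma/(2d^2)}$, as one sees by stopping the martingale $e^{\pi^2s/(2d^2)}\cos(\pi W_s/d)$.
\end{proof}

\section{Nondegeneracy estimates and the oscillation of the barrier}\label{sec: nondeg}
In this section we prove that the conditions on $\nu$ in Theorems \ref{thm: holder} and \ref{thm: cont} are sufficient. The next result plays the role of the linear nondegeneracy estimate of \cite{Munoz}. It bounds from below the slope of $v$ at the free boundary, and hence the speed of the front as measured by $\nu$.

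\begin{prop}[Linear nondegeneracy]\label{prop: nondeg}
Assume that $\nu$ has no atoms in $I$. Let $x\in K$ and, for $t<r(x)$, let $D_t=(a(t),b(t))$ be the component of $\{r>t\}$ containing $x$. Whenever $a(t)\in K$, set
\[
A(t)=\sup_{y\in D_t}\frac{v(y,t)}{y-a(t)}\in(0,\infty],\qquad J_t=D_t\cap K_1.
\]
Then
\begin{equation}\label{nondeg}
A(t)\geq c\,\frac{\nu(J_t)}{|J_t|^2},\qquad \liminf_{h\downarrow0}\frac{F(a(t+h))-F(a(t))}{h}\geq cA(t).
\end{equation}
\end{prop}
\begin{proof}
Write $a=a(t)$, and note that $t\geq r(a)>2t_*$. If $b(t)\in K_1$, then \eqref{balance} and \eqref{compare} give
\[
\nu(J_t)\leq C\int_{J_t}v(y,t)dy\leq CA(t)|J_t|^2.
\]
Otherwise $|J_t|\geq\eta$ and $(a+\eta/2,t)\in G$, so $A(t)\geq c$, while $\nu(J_t)/|J_t|^2\leq\eta^{-2}$. This proves the first inequality.

Let $h$ be so small that $a+2\sqrt h<x$ and $t+h<r(x)$. By \eqref{compare} and concavity, the paths that are alive at time $t$ and lie in $(a,a+\sqrt h)$ have mass at least $c\sqrt h\,v(a+\sqrt h,t)$. By scaling, a Brownian motion started in this interval hits $a$ before $a+2\sqrt h$, and within time $h$, with probability bounded below by a universal constant. Such a path is stopped by time $t+h$ at a point $y\in[a,x)$. Then $r(y)\leq t+h$, so $y\leq a(t+h)$. It follows that
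\[
\frac{F(a(t+h))-F(a)}h\geq c\,\frac{v(a+\sqrt h,t)}{\sqrt h}.
\]
By concavity, the quotient on the right increases to $A(t)$ as $h\downarrow0$.
\end{proof}

Integrating in time, we control the oscillation of $r$.

\begin{prop}\label{prop: sufficient}
Assume that $\nu$ has no atoms in $I$. If \eqref{D} holds, then $r$ is continuous on $I$. If \eqref{H} holds with $\alpha\leq1/2$, then so does \eqref{r holder}.
\end{prop}
\begin{proof}
Let $x_1,x_2\in K$ with $r(x_1)<r(x_2)$. By reflection, we may assume that $x_1<x_2$. We use Proposition \ref{prop: nondeg} with $x=x_2$ and $r(x_1)\leq t<r(x_2)$, so that $a(t)\in[x_1,x_2)$. The function $g(t)=F(x_2)-F(a(t))$ is positive and nonincreasing, it is at most $F(x_2)-F(x_1)$, and
\begin{equation}\label{ode}
-g'(t)\geq c\,\frac{\nu(J_t)}{|J_t|^2}\qquad\text{for almost every }t.
\end{equation}

Assume \eqref{H} with $\alpha\leq1/2$. Since $\nu(J_t)\geq g(t)$, we have
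\[
\nu(J_t)/|J_t|^2\geq c\,\nu(J_t)^{1-2\alpha}\geq c\,g(t)^{1-2\alpha}.
\]
The nonincreasing function $g^{2\alpha}$ thus has derivative at most $-c$ almost everywhere. Hence $r(x_2)-r(x_1)\leq C(F(x_2)-F(x_1))^{2\alpha}$.

Now assume only \eqref{D}, and let $0<\rho<\eta$. The infimum $\kappa_\rho$ of $\nu(J)/|J|^2$ over intervals $J\subset K_1$ with $|J|\geq\rho$ is positive. By \eqref{ode}, the inequality $|J_t|\geq\rho$ can persist for a time at most $C(F(x_2)-F(x_1))/\kappa_\rho$. Once $|J_t|<\rho$, we have $D_t=J_t$ and Lemma \ref{lem: extinction} applies. Therefore
\[
r(x_2)-r(x_1)\leq\frac C{\kappa_\rho}\big(F(x_2)-F(x_1)\big)+C\Big(\rho^2+\sup_{x\in K}\mathcal E(x,\rho)\Big).
\]
Since $F$ is uniformly continuous on $K$ and $\rho$ is arbitrary, $r$ is continuous on $K$.
\end{proof}

\section{Two-sided estimates for the target and the converse implications}\label{sec: converse}
We now recover information on $\nu$ from the barrier. The mass of an interval is governed by the value of $v$ at its center shortly before the barrier reaches the interval.

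\begin{lem}\label{lem: mass}
Assume that $\nu$ has no atoms in $I$. Let $y\in K_1$, $0<d\leq\eta$ and $t>t_*$. Set $J=[y-d,y+d]$, and assume that $r>t$ in the interior of $J$.
\begin{enumerate}
\item[(a)] If $\min_Jr\leq t+d^2$, then $\nu(J)\geq c\,d\,v(y,t)$.
\item[(b)] If $t'>t$, and $J'\subset J$ is an interval with $r\leq t'$ at both of its endpoints, then
\[
\nu(J')\leq C\,v(y,t)\Big(d+\frac{t'-t}d\Big).
\]
\end{enumerate}
\end{lem}
\begin{proof}
For (a), we may assume that the minimum is attained at a point $z\leq y$. By \eqref{compare} and \eqref{lower}, the paths alive at time $t$ within $d/2$ of $y$ have mass at least $c\,d\,v(y,t)$. With probability bounded below by a universal constant, a Brownian motion started there at time $t$ stays inside $J$ until time $t+d^2$, is then to the right of $y$, and later first reaches $\partial J$ at $y-d$. Such a path visits $z$ at a time at least $r(z)$ without having left $J$, so it is stopped in $J$.

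For (b), let $D$ be the component of $\{r>t\}$ containing $y$. Take $\phi\in C^2_c((y-2d,y+2d))$ with $0\leq\phi\leq1$, $\phi=1$ on $J$, and $|\phi''|\leq Cd^{-2}$. Every component of $\{r>t'\}$ that meets $J'$ lies in $J'$. Hence, by \eqref{balance},
\[
\nu(J')=\nu(J'\cap\{r\leq t'\})+\int_{J'}u(x,t')dx,
\]
which is at most the left side of \eqref{obstacle}. On the right side of \eqref{obstacle}, we have $u\leq Cv(y,t)$ on the support of $\phi$, by \eqref{compare} and \eqref{upper}.
\end{proof}

Applying part (a) along a chain of nested intervals gives the characterization of continuity.

\begin{proof}[Proof of Theorem \ref{thm: cont}]
Sufficiency follows from Lemma \ref{lem: extinction} and Proposition \ref{prop: sufficient}. Assume now that $r$ is finite and continuous on $I$. If $B_\tau=x\in I$, then $\tau\geq r(x)>0$, and letting $s\uparrow\tau$ in $r(B_s)>s$ gives $\tau=r(x)$. Thus $\nu(\{x\})\leq\P(B_{r(x)}=x)=0$.

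By symmetry, it remains to estimate the part of $\mathcal E(x,\rho)$ with $h>0$. For $x\in K$ and $k\geq0$, set
\[
d_k=2^{-k}\eta,\qquad J_k=[x,x+2d_k],\qquad t_k=\min_{J_k}r-d_k^2,\qquad V_k=v(x+d_k,t_k).
\]
Then $t_0>t_*$, and $\Delta_k:=t_k-t_{k-1}\geq3d_k^2$ for $k\geq1$. We have $V_0\geq c$, since $(x+\eta,t_0)\in G$. By \eqref{lower} and \eqref{decay},
\[
V_k\geq\tfrac14e^{-5\Delta_k/d_k^2}\,V_{k-1}.
\]
Lemma \ref{lem: mass}(a) gives $\nu(J_n)\geq c\,d_nV_n$. Since $\Delta_k/d_k^2\geq3$, it follows that
\[
\log\frac1{\nu(J_n)}\leq C\sum_{k=1}^n\frac{\Delta_k}{d_k^2},\qquad n\geq1.
\]
Consequently, for $N\geq1$,
\[
\int_0^{4d_N}h\log\frac1{F(x+h)-F(x)}\,dh\leq6\sum_{n\geq N}d_n^2\log\frac1{\nu(J_n)}\leq C\sum_{k\geq1}4^{-(N-k)^+}\Delta_k.
\]
Let $\omega_k=d_k^2+\sup_{x\in K}\osc_{J_k}r$, which tends to zero. Then $\sum_{j>k}\Delta_j=r(x)-t_k\leq\omega_k$. The last sum above is therefore at most $\omega_N+\sum_{k=1}^N4^{k-N}\omega_{k-1}$. This does not depend on $x$, and tends to zero as $N\to\infty$.
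\end{proof}

For the H\"older scale, we use both parts of Lemma \ref{lem: mass}. Where $\nu$ is too small, \eqref{r holder} makes the barrier parabolically flat, and flatness prevents any further loss of mass at the next scale.

\begin{proof}[Proof of Theorem \ref{thm: holder}]
By Lemma \ref{lem: extinction} and Proposition \ref{prop: sufficient}, we only have to derive \eqref{H} from \eqref{r holder}. For $x\in K$ and $0<\rho\leq\eta$, let
\[
J_\rho=[x-\rho,x+\rho],\qquad\Phi(\rho)=\rho^{-1/\alpha}\nu(J_\rho).
\]
The function $\Phi$ is continuous in $(x,\rho)$, and positive by Lemma \ref{lem: mass}(a).

Let $\theta\in(0,1)$, and suppose that $\osc_{J_\rho}r\leq\theta^2\rho^2/2$. Put $t=\min_{J_\rho}r-\theta^2\rho^2/2$. Part (a) of Lemma \ref{lem: mass} with $d=\theta\rho$, and part (b) with $d=\rho$ and $t'=t+\theta^2\rho^2$, give
\begin{equation}\label{doubling}
\nu(J_{\theta\rho})\geq c\,\theta\rho\,v(x,t)\geq c_1\theta\,\nu(J_\rho),
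\end{equation}
where $c_1$ does not depend on $\theta$. Fix $\theta$ such that $c_1\theta\geq\theta^{1/\alpha}$. By \eqref{r holder}, $\osc_{J_\rho}r\leq C\Phi(\rho)^{2\alpha}\rho^2$. We may thus choose $\delta>0$, independent of $x\in K$, such that $\Phi(\eta)\geq\delta$ and
\[
\Phi(\rho)=\delta\quad\Longrightarrow\quad\Phi(\theta\rho)\geq\delta.
\]
Suppose that $\Phi(\rho_1)<\delta$, and let $\rho$ be the least number in $(\rho_1,\eta]$ with $\Phi(\rho)=\delta$. Since $\Phi<\delta$ on $[\rho_1,\rho)$, we must have $\theta\rho<\rho_1$. Hence $\nu(J_{\rho_1})\geq\nu(J_{\theta\rho})\geq\delta(\theta\rho_1)^{1/\alpha}$. This shows that $\Phi\geq\delta\theta^{1/\alpha}$ on $(0,\eta]$ for every $x\in K$, which is \eqref{H}.
\end{proof}

\section{Differentiability of the barrier and optimality of the exponent}\label{sec: C1}
Throughout this section, $\nu$ has no atoms in $I$ and satisfies \eqref{H} with $1/2<\alpha\leq1$. We write
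\[
\gamma=2-1/\alpha\in(0,1].
\]
By Theorem \ref{thm: holder} with exponent $1/2$, $r$ is continuous and $T=r\circ Q$ is locally Lipschitz. We begin by stating the linear boundary estimate that we need.

\begin{lem}\label{lem: schauder}
Let $1/2<\beta\leq1$, and let $a:[-1,1]\to[-\frac14,\frac14]$ satisfy $|a(t)-a(s)|\leq M|t-s|^\beta$. Let $z$ be caloric in $\{a(t)<x<1,\ |t|<1\}$, with $|z|\leq1$, and assume that $z$ vanishes continuously on $x=a(t)$. Then $z_x$ is continuous and bounded by $C(\beta,M)$ on $\{a(t)\leq x\leq\frac12,\ |t|\leq\frac12\}$, and
\[
|z_x(a(t),t)-z_x(a(s),s)|\leq C(\beta,M)|t-s|^{\beta-1/2},\qquad|t|,|s|\leq\tfrac12.
\]
\end{lem}
\begin{proof}
For $\beta<1$, this is the intermediate Schauder estimate at a lateral boundary of parabolic H\"older class $H_{2\beta}$ (see \cite{Lieb86} and \cite[Ch.~IV]{LiebBook}). For $\beta=1$, that estimate still bounds $z_x$ locally up to the curve. The function $\tilde z(x,t)=z(x+a(t),t)$ vanishes at $x=0$, and $\tilde z_t-\frac12\tilde z_{xx}=a'\tilde z_x$ is locally bounded. After an odd reflection and a cutoff, $\tilde z$ is the heat potential of a bounded function. The claim then follows from
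\[
\int_\R\|\partial_xp_{s+h}-\partial_xp_s\|_{L^1(\R)}\,ds\leq C\sqrt h,\qquad\text{where }p_s:=0\text{ for }s\leq0.
\]
This inequality is a consequence of $\|\partial_xp_s\|_{L^1}\leq Cs^{-1/2}$ and $\|\partial_s\partial_xp_s\|_{L^1}\leq Cs^{-3/2}$.
\end{proof}

Next, we show that where $v$ is small, the barrier can only advance close to where it already is.

\begin{lem}\label{lem: near}
Let $y\in K_1$, $t_*<t<r(y)$, and $d=\min\big(\eta,\dist(y,\{r\leq t\})\big)$. Then
\begin{equation}\label{near}
d^{1/\alpha}\leq C\,v(y,t)\Big(d+\frac{r(y)-t}d\Big).
\end{equation}
\end{lem}
\begin{proof}
If $d=\eta$, then $(y,t)\in G$ and $v(y,t)\geq c$. Otherwise, let $J'$ be the interval between $y$ and a nearest point of $\{r\leq t\}$, and combine \eqref{H} with Lemma \ref{lem: mass}(b) for $t'=r(y)$.
\end{proof}

This yields an improvement of flatness at the endpoints of a component.

\begin{lem}\label{lem: step}
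There exist $\kappa_0\in(0,1)$ and $C_1\geq1$ with the following property. Let $0<\sigma\leq\eta$, and let $y\in K_1$ be the left endpoint of a component of $\{r>t\}$ of length at least $2\sigma$. Set
\[
S=v(y+\sigma,t)/\sigma,\qquad\kappa=S\sigma^\gamma,
\]
and assume that $\kappa\leq\kappa_0$. If $D$ is the component of $\{r>t-\sigma^2\}$ containing $y$, then
\begin{gather}
v\leq C_1S\sigma\quad\text{on }\big(D\cap[y-\sigma,y+4\sigma]\big)\times[t-\sigma^2,\infty),\label{step1}\\
y-\inf D\leq C_1\kappa^{1/3}\sigma,\label{step2}\\
v(y+\theta\sigma,t)\leq C_1(\theta+\kappa^{1/3})S\sigma,\qquad0<\theta<1.\label{step3}
\end{gather}
\end{lem}
\begin{proof}
By continuity, $r(y)=t$, so $t-\sigma^2>t_*$. By \eqref{decay}, $v(y+\sigma,t-\sigma^2)\leq CS\sigma$, and \eqref{upper} gives \eqref{step1}.

Apply Lemma \ref{lem: near} at $(y,t-\sigma^2)$, and write the resulting $d$ as $\xi\sigma$. We obtain
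\[
\xi^{1/\alpha}\leq C\kappa(\xi+\xi^{-1}).
\]
Since $1/\alpha\geq1$, this excludes $\xi\geq1$ when $\kappa_0$ is small. Thus $\xi^3\leq\xi^{1+1/\alpha}\leq2C\kappa$. As $d<\sigma\leq\eta$ and $[y,y+2\sigma)\subset D$, we have $\inf D=y-d$, which proves \eqref{step2}.

Finally, run the backward path from $(y+\theta\sigma,t)$ until it reaches the position $y+\sigma$ or the level $t-\sigma^2$. It is killed, at the latest, upon reaching $y-d$. By the gambler's ruin formula and the reflection principle, it survives with probability at most $2(\theta+\xi)$. Now \eqref{step3} follows from \eqref{backward} for $v$ and \eqref{step1}.
\end{proof}

We can now prove the main estimate of this section.

\begin{prop}\label{prop: eps}
Let $p$ be an interior point of $F(K)$ at which $T$ is differentiable, with $\lambda=|T'(p)|>0$. Then $T$ is $C^1$ on the interval $|q-p|\leq c\lambda^{1/(2\alpha-1)}$. On this interval, \eqref{speed} holds at $x=Q(q)$, and
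\[
|T'(q)-T'(p)|\leq C|q-p|^{\alpha-1/2}.
\]
\end{prop}
\begin{proof}
By reflection, we may assume that $T'(p)>0$. Let $x_0=Q(p)$ and $t_0=r(x_0)$. Then $x_0$ is the left endpoint of a component $D_0$ of $\{r>t_0\}$.

\emph{Step 1: choice of scale.} Apply Proposition \ref{prop: nondeg} at time $t_0$, with some $x\in D_0\cap K$. We have $r(a(t_0+h))=t_0+h$, and hence $a(t_0+h)\to x_0$ as $h\downarrow0$. The lower limit in \eqref{nondeg} therefore equals $1/\lambda$. This gives
\begin{equation}\label{slope}
v(y,t_0)\leq A(y-x_0)\quad\text{on }D_0,\qquad A:=C_2/\lambda.
\end{equation}
Since $\lambda$ is bounded, we may fix the constant $C_2$ so that $A\geq1$. Define $\rho$ by
\[
A\rho^\gamma=\vep,\qquad\text{that is,}\qquad A\rho^2=\vep\rho^{1/\alpha},
\]
where $\vep$ is a small constant. The constants in Steps 1--3 do not depend on $\vep$. We require $\vep^{1/\gamma}\leq\eta/8$, so that $\rho\leq\eta/8$. By \eqref{nondeg} and \eqref{H}, $A\geq c|D_0\cap K_1|^{-\gamma}$. Hence $|D_0|\geq8\rho$ if $\vep$ is small.

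For $y\in[x_0+\rho/8,x_0+4\rho]$, Lemma \ref{lem: near} applies at $(y,t_0)$ with $d=y-x_0$. Together with \eqref{slope}, it gives
\[
(\rho/8)^{1/\alpha}\leq CA\big(16\rho^2+r(y)-t_0\big).
\]
For small $\vep$, this forces $r>t_0+\rho^2$ on $[x_0+\rho/8,x_0+4\rho]$. From now on, for $t\leq t_0+\rho^2$, we let $a(t)$ be the left endpoint of the component of $\{r>t\}$ containing this interval. The function $a$ is nondecreasing, and $a(t_0)=x_0$. Lemma \ref{lem: step} at $(x_0,t_0)$, with $\sigma=\rho$ and $\kappa\leq\vep$, shows that for small $\vep$ and $|t-t_0|\leq\rho^2$,
\begin{equation}\label{window}
|a(t)-x_0|\leq\rho/8,\qquad v(\cdot,t)\leq C_1A\rho\quad\text{on }(a(t),x_0+4\rho].
\end{equation}

\emph{Step 2: the front is H\"older continuous with an exponent above $1/2$.} For $|t-t_0|\leq\rho^2$ and $0<\sigma\leq\rho$, set
\[
S(\sigma)=v(a(t)+\sigma,t)/\sigma,\qquad\kappa(\sigma)=S(\sigma)\sigma^\gamma.
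\]
Fix $\theta\in(0,1)$ with $2C_1\leq\theta^{-\gamma/2}$. By \eqref{window}, $S(\rho)\leq C_1A$ and $\kappa(\rho)\leq C_1\vep$. We require $C_1\vep\leq\min(\kappa_0,\theta^3)$. Whenever $\kappa(\sigma)\leq\min(\kappa_0,\theta^3)$, estimate \eqref{step3} gives
\[
S(\theta\sigma)\leq\theta^{-\gamma/2}S(\sigma),\qquad\kappa(\theta\sigma)\leq\theta^{\gamma/2}\kappa(\sigma).
\]
By induction, these inequalities and \eqref{step2} hold at every scale $\sigma=\theta^k\rho$. Since $S$ and $a$ are monotone, we deduce that, for all $0<\sigma\leq\rho$,
\begin{equation}\label{first holder}
v(a(t)+\sigma,t)\leq CA\rho\,(\sigma/\rho)^{1-\gamma/2},\qquad a(t)-a(t-\sigma^2)\leq C\rho\,(\sigma/\rho)^{1+\gamma/6}.
\end{equation}
In particular, $a$ is continuous, and both $v$ and $u\leq Cv$ vanish continuously on $x=a(t)$.

\emph{Step 3: the sharp exponent.} By \eqref{window} and \eqref{first holder}, Lemma \ref{lem: schauder} applies to $v$, parabolically rescaled by $\rho$ around $(x_0,t_0)$, with $\beta=\frac12+\frac\gamma{12}$. It yields
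\[
v(y,s)\leq CA\,(y-a(s)),\qquad|s-t_0|\leq\rho^2/2,\quad a(s)\leq y\leq x_0+\rho/2.
\]
Let $s<t$ lie in this time interval. Since $r(a(t))=t$, Lemma \ref{lem: near} applies at $(a(t),s)$, with $d=a(t)-a(s)\leq\rho/4$. It gives $d^{1/\alpha}\leq CA(d^2+t-s)$. As $Ad^2\leq\vep d^{1/\alpha}$, the first term on the right can be absorbed for small $\vep$. We now fix $\vep$, and obtain
\[
a(t)-a(s)\leq C\big(A(t-s)\big)^\alpha\leq C\rho\,\big((t-s)/\rho^2\big)^\alpha.
\]
We apply Lemma \ref{lem: schauder} again, this time to $u$, at the scale $\rho/2$ and with $\beta=\alpha$. It shows that $u_x$ is continuous up to the curve, and that $j(t)=\frac12u_x(a(t),t)$ satisfies
\begin{equation}\label{flux holder}
|j(t)-j(t_0)|\leq CA\big(|t-t_0|/\rho^2\big)^{\alpha-1/2},\qquad|t-t_0|\leq\rho^2/8.
\end{equation}

\emph{Step 4: the Stefan condition.} Let $t<t'$ lie in the time interval of \eqref{flux holder}. Since $a$ is continuous and $r(a(s))=s$, we have $r\leq t'$ on $(a(t),a(t')]$. Use \eqref{obstacle} on the component of $\{r>t\}$ with left endpoint $a(t)$, with $\phi$ supported within $\rho/2$ of $x_0$ and equal to $1$ within $\rho/4$ of $x_0$. The first term is $F(a(t'))-F(a(t))$. To evaluate the others, integrate by parts in the region $\{x>a(s)+\delta\}$, whose boundary is continuous and monotone, and let $\delta\downarrow0$. The result is
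\[
F(a(t'))-F(a(t))=\int_t^{t'}j(s)ds.
\]
Thus $P=F\circ a$ is $C^1$, with $P'=j$ and $T(P(t))=t$. In particular, $j(t_0)=1/\lambda$. By \eqref{flux holder}, $j\geq1/(2\lambda)$ for $|t-t_0|\leq c\rho^2$. Hence $T=P^{-1}$ is $C^1$, and satisfies \eqref{speed}, for
\[
|q-p|\leq h:=\frac{c\rho^2}{2\lambda}=c'\lambda^{2/\gamma-1}=c'\lambda^{1/(2\alpha-1)}.
\]
For such $q=P(t)$ we have $|t-t_0|\leq2\lambda|q-p|$, and therefore
\[
|T'(q)-T'(p)|\leq2\lambda^2|j(t)-j(t_0)|\leq C\lambda\Big(\frac{|q-p|}h\Big)^{\alpha-1/2}\leq C\lambda^{1/2}|q-p|^{\alpha-1/2}.
\]
Since $\lambda$ is bounded, the proof is complete.
\end{proof}

The interval in Proposition \ref{prop: eps} is long enough that the points where $T'$ vanishes need no separate analysis.

\begin{proof}[Proof of Theorem \ref{thm: C1}]
Let $p,q$ be interior points of $F(K)$ at which $T$ is differentiable, labeled so that $\lambda=|T'(p)|\geq|T'(q)|$. If $\lambda>0$ and $|q-p|\leq c\lambda^{1/(2\alpha-1)}$, then Proposition \ref{prop: eps} gives $|T'(q)-T'(p)|\leq C|q-p|^{\alpha-1/2}$. Otherwise,
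\[
|T'(q)-T'(p)|\leq2\lambda\leq C|q-p|^{2\alpha-1}\leq C|q-p|^{\alpha-1/2}.
\]
Since $T$ is Lipschitz on $F(K)$, these points have full measure, and it follows that $T\in C^{1,\alpha-1/2}(F(K))$. As $K$ is arbitrary, Proposition \ref{prop: eps} now gives \eqref{speed} wherever $T'\neq0$.

To prove optimality, let $\mu=\delta_1$ and $a(t)=t+((t-1)^+)^\alpha$. Take $r=a^{-1}$ on $[0,\infty)$ and $r=0$ on $(-\infty,0)$. Then $\tau\leq\tau_0:=\inf\{t:B_t\leq t\}$, which is integrable. Hence $r$ is a Root barrier for the law $\nu$ of $B_\tau$, with $\mathcal I=(0,\infty)$. By Theorem \ref{thm: cont}, $\nu$ is atomless and has full support in $\mathcal I$. Let $P(t)=\P(\tau\leq t)=F(a(t))$. The components of $\{r>t\}$ are half-lines, so Proposition \ref{prop: nondeg} shows that $T=P^{-1}$ is locally Lipschitz. Therefore $Q=a\circ T$ is locally $\alpha$-H\"older, and \eqref{H} holds.

The function $P_0(t)=\P(\tau_0\leq t)$ is smooth, has positive derivative for $t>0$, and equals $P$ on $[0,1]$. Let $Z_t=B_t-t$, and let $h>0$ be small. We use the explicit joint law of a Brownian motion with drift and its minimum. The event
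\[
\{\tau_0>1+h/2,\ \sqrt h\leq Z_{1+h/2}\leq2\sqrt h\}
\]
has probability at least $ch$. Given this event, the minimum of $Z$ on $[1+h/2,1+h]$ lies in $(0,(h/2)^\alpha]$ with probability at least $ch^{\alpha-1/2}$. In that case $\tau\leq1+h<\tau_0$. Hence
\[
P(1+h)-P_0(1+h)\geq ch^{\alpha+1/2}.
\]
It follows that $P$ is not $C^{1,\beta}$ near $1$ for any $\beta>\alpha-1/2$. Since $T'(P(1))=1/P_0'(1)>0$, neither is $T$ near $P(1)$.
\end{proof}

When $\alpha=1$, the target in this example has a density that is locally bounded above and below, while $r$ has a corner. The Lipschitz conclusion of Corollary \ref{cor: density} is therefore sharp as well. We finish with the proof of that result.

\begin{proof}[Proof of Corollary \ref{cor: density}]
Theorem \ref{thm: C1} applies with $\alpha=1$, so $r=T\circ F$ with $T\in C^{1,1/2}_{\rm loc}$. All claims but the last follow from the chain rule.

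The last claim is the classical bootstrap. Near a point where $r'\neq0$, let $a$ be the local inverse of $r$, and let $z(x,t)=u(x+a(t),t)$. On one side of $x=0$, by \eqref{speed},
\[
z_t-\tfrac12z_{xx}=a'z_x,\qquad z(0,t)=0,\qquad a'(t)=\frac{z_x(0,t)}{2f(a(t))}.
\]
If $a'\in C^{l/2}$ for a noninteger $l>0$, the boundary Schauder estimates \cite[Ch.~IV]{LiebBook} give $z_x(0,\cdot)\in C^{(l+1)/2}$, and thus $a'\in C^{(l+1)/2}$. Starting from $l=1/2$, we conclude that $a$, and hence $r$, is smooth.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AHS} S. Ankirchner, D. Hobson and P. Strack, Finite, integrable and bounded time embeddings for diffusions, \emph{Bernoulli} 21 (2015).
\bibitem{AS} S. Ankirchner and P. Strack, Skorokhod embeddings in bounded time, \emph{Stoch. Dyn.} 11 (2011).
\bibitem{BB} E. Bayraktar and T. Bernhardt, On the continuity of the Root barrier, \emph{Proc. Amer. Math. Soc.} 150 (2022); arXiv:2010.14695.
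\bibitem{BCH} M. Beiglb\"ock, A. M. G. Cox and M. Huesmann, Optimal transport and Skorokhod embedding, \emph{Invent. Math.} 208 (2017).
\bibitem{BDM} A. Blanchet, J. Dolbeault and R. Monneau, On the continuity of the time derivative of the solution to the parabolic obstacle problem with variable coefficients, \emph{J. Math. Pures Appl.} 85 (2006).
\bibitem{CPS} L. Caffarelli, A. Petrosyan and H. Shahgholian, Regularity of a free boundary in parabolic potential theory, \emph{J. Amer. Math. Soc.} 17 (2004).
\bibitem{COT} A. M. G. Cox, J. Ob\l\'oj and N. Touzi, The Root solution to the multi-marginal embedding problem: an optimal stopping and time-reversal approach, \emph{Probab. Theory Related Fields} 173 (2019).
\bibitem{CW} A. M. G. Cox and J. Wang, Root's barrier: construction, optimality and applications to variance options, \emph{Ann. Appl. Probab.} 23 (2013).
\bibitem{EKM} M. Engelstein, I. C. Kim and S. Munoz, preprint on free boundary regularity for the supercooled Stefan problem in $\R^d$, as described in the introduction of \cite{Munoz}.
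\bibitem{FRS} A. Figalli, X. Ros-Oton and J. Serra, The singular set in the Stefan problem, \emph{J. Amer. Math. Soc.} 37 (2024).
\bibitem{GMO} P. Gassiat, A. Mijatovi\'c and H. Oberhauser, An integral equation for Root's barrier and the generation of Brownian increments, \emph{Ann. Appl. Probab.} 25 (2015); arXiv:1309.5877.
\bibitem{GOR} P. Gassiat, H. Oberhauser and G. dos Reis, Root's barrier, viscosity solutions of obstacle problems and reflected FBSDEs, \emph{Stochastic Process. Appl.} 125 (2015).
\bibitem{KimKim} I. C. Kim and Y.-H. Kim, The Stefan problem and free targets of optimal Brownian martingale transport, arXiv:2110.03831.
\bibitem{KlKu} V. Kleptsyn and A. Kurtzmann, A counterexample to the Cantelli conjecture through the Skorokhod embedding problem, \emph{Ann. Probab.} 43 (2015), 2250--2281.
\bibitem{Lieb86} G. M. Lieberman, Intermediate Schauder theory for second order parabolic equations I. Estimates, \emph{J. Differential Equations} 63 (1986).
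\bibitem{LiebBook} G. M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.
\bibitem{Loynes} R. M. Loynes, Stopping times on Brownian motion: some properties of Root's construction, \emph{Z. Wahrsch. Verw. Gebiete} 16 (1970).
\bibitem{Munoz} S. Munoz, Free boundary regularity and well-posedness of physical solutions to the supercooled Stefan problem, arXiv preprint, 2025.
\bibitem{Root} D. H. Root, The existence of certain stopping times on Brownian motion, \emph{Ann. Math. Statist.} 40 (1969).
\bibitem{Rost} H. Rost, Skorokhod stopping times of minimal variance, in \emph{S\'eminaire de Probabilit\'es X}, Lecture Notes in Math. 511, Springer, 1976.
\end{thebibliography}
\end{document}
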